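\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title{Reduced arc schemes of non-normal varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct, in characteristic zero and in every dimension at least five, varieties that are neither normal nor Cohen--Macaulay and whose arc schemes are reduced. The construction rests on a criterion that detects the injectivity of certain maps of arc algebras on K\"ahler differentials of a single degree. An application to affine vertex algebras is included.
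\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Kolchin \cite{Kol73}, the arc scheme $X_\infty$ of a variety $X$ in characteristic zero is irreducible. It is often not reduced, and it is a basic problem to understand what its reducedness says about the singularities of $X$.

For local complete intersections there are results in both directions. Musta\c t\u a \cite{Mus01} proved that if $X$ has rational singularities, then its jet schemes, and hence $X_\infty$, are reduced. Sebag \cite{Seb17} showed that on any variety the reducedness of $X_\infty$ forces $\Omega_X$ to be torsion free, and deduced that a local complete intersection with reduced arc scheme is normal. Beyond complete intersections, Linshaw and Song \cite{LS1,LS2} proved reducedness for generic determinantal and Pfaffian varieties, and the nilpotents on arc schemes of Veronese and toric cones are studied in \cite{DF,DFMM}.

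All previous examples of varieties with reduced arc scheme that we know of have rational singularities. It has been left open whether Sebag's theorem holds without the complete intersection hypothesis: \emph{is a variety with reduced arc scheme normal?} We show that the answer is negative, and that the failure of normality can be arbitrarily large.

\begin{introtheorem}[Reduced arc schemes without normality]\label{A}
Let $k$ be an algebraically closed field of characteristic zero. Partition $\{1,\dots,n\}$ into $c\ge1$ blocks, each with at least five elements, and write $i\sim j$ if $i$ and $j$ are in the same block. Let $X=\Spec A$, where
\[
A=k\big[\,x_ix_j\ (i\ne j),\ \ x_i^2-x_j^2\ (i\sim j)\,\big]\subset k[x_1,\dots,x_n].
\]
Then $X_\infty$ is reduced. The variety $X$ has dimension $n$, it is smooth away from the origin and has depth one at the origin, and $A$ has colength $c$ in its normalization.
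\end{introtheorem}

Thus a variety with reduced arc scheme need not be normal or Cohen--Macaulay, and need not have rational singularities. We do not decide whether a \emph{normal} variety with reduced arc scheme has rational singularities.

The varieties in Theorem~\ref{A} are linear projections of the cone over a quadratic Veronese variety. Reducedness of $X_\infty$ amounts to infinitely many conditions, one for each graded piece of its coordinate ring $A_\infty$. The next theorem shows that for such projections all of them follow from a single condition on differentials.

\begin{introtheorem}[Differential criterion]\label{B}
Let $Q\to B$ be a homomorphism of commutative quadratic $k$-algebras that is injective in degree $1$ and bijective in degree $2$. Then $Q_\infty\to B_\infty$ is injective if and only if $\Omega_Q\to\Omega_B$ is injective in degree $3$.
\end{introtheorem}

When $c=1$, the variety $X$ consists of the traceless parts of the symmetric matrices of rank at most one. The criterion also applies to matrices that are not symmetric, and in both cases the number five is optimal.

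\begin{introtheorem}[Traceless parts of matrices of rank one]\label{C}
Let $n\ge3$, and let $X$ be the variety of traceless parts of either all, or all symmetric, $n\times n$ matrices of rank at most one. Then $X$ is not normal, and $X_\infty$ is reduced if and only if $n\ge5$.
\end{introtheorem}

The first of these two varieties is the closure of the minimal sheet of $\mathfrak{sl}_n$. Arakawa and Moreau \cite{AM17} identified its arc space, as a topological space, with the singular support of the simple affine vertex algebra $L_{-1}(\mathfrak{sl}_n)$. For $n\ge5$, Theorem~\ref{C} makes this an isomorphism of schemes (Corollary~\ref{voa}).

We work with the description of the graded dual of an arc algebra by polynomials subject to conditions along diagonals. This technique goes back to Feigin and Stoyanovsky \cite{FS94}, and was used for arc schemes in \cite{DF,DFMM}. Theorem~\ref{B} then becomes an interpolation problem on a hyperplane arrangement, whose obstructions we show to lie in codimension two.

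Theorem~\ref{B} is proved in Section~\ref{s:ext}. The required computation of differentials is carried out in Section~\ref{s:diff}, and Theorems~\ref{A} and~\ref{C} are deduced in Section~\ref{s:ex}.

\section{Conventions}

The field $k$ is algebraically closed of characteristic zero, algebras are commutative, and varieties are integral. A graded algebra $Q$ is \emph{quadratic} if $Q_1$ is finite dimensional and $Q$ is the quotient of $\Sym Q_1$ by an ideal generated in degree $2$.

For a finitely generated algebra $Q$, the arc scheme of $\Spec Q$ is $\Spec Q_\infty$, and we write the universal arc as
\[
Q\to Q_\infty[[t]],\qquad a\mapsto a(t)=\sum_{i\ge0}a_{(i)}t^i .
\]
We give $a_{(i)}$ \emph{weight} $i$. The derivation $a\mapsto a'(t)$ induces a map
\[
\Omega_Q\to Q_\infty[[t]],\qquad \eta=\sum a\,db\ \longmapsto\ \eta(t)=\sum a(t)b'(t).
\]
The part of weight $0$ of $Q_\infty$ is $Q$, and $\eta\mapsto\eta(0)$ identifies $\Omega_Q$ with the part of weight $1$.

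If $Q$ is graded and $a$ is homogeneous, then $a_{(i)}$ and $da$ are given the same \emph{degree} as $a$. We write $\Omega_{Q,3}$ for the part of degree $3$ of $\Omega_Q$. Contraction with the Euler derivation is a $Q$-linear map $\iota\colon\Omega_Q\to Q$ with $\iota(da)=(\deg a)a$. In particular, $d$ is injective in positive degrees.

\section{Correlators}

Let $Q$ be a quadratic algebra and $E$ a vector space. We denote by $H_{ij}$ the hyperplane $t_i=t_j$ in $\Spec k[t_1,\dots,t_r]$.

\begin{definition}
An $E$-valued \emph{correlator} of degree $r$ for $Q$ is an $S_r$-equivariant linear map
\[
f\colon Q_1^{\otimes r}\to E[t_1,\dots,t_r]
\]
such that, for all $i<j$, the restriction of $f$ to $H_{ij}$ factors through the multiplication $Q_1\otimes Q_1\to Q_2$ of the $i$-th and $j$-th factors. If $E$ is not mentioned, then $E=k$.
\end{definition}

\begin{lemma}\label{dual}
The formula
\[
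f(a_1\otimes\dots\otimes a_r)=\lambda\big(a_1(t_1)\cdots a_r(t_r)\big)
\]
gives a bijection between $E$-valued correlators of degree $r$ and linear maps $\lambda$ from the part of degree $r$ of $Q_\infty$ to $E$ that vanish in all large weights.
\end{lemma}

\begin{proof}
For $\Sym Q_1$, the arc algebra is the symmetric algebra on the elements $a_{(i)}$ with $a\in Q_1$, and the formula is the usual correspondence between linear maps on a symmetric power and symmetric multilinear maps. The kernel of $(\Sym Q_1)_\infty\to Q_\infty$ is spanned in degree $r$ by the coefficients of the series $q(t)a_3(t_3)\cdots a_r(t_r)$, where $q$ is a quadratic relation of $Q$. The vanishing of $\lambda$ on these is the condition on $H_{12}$.
\end{proof}

Each part of $Q_\infty$ of given degree and weight is finite dimensional. Hence a homomorphism of quadratic algebras is injective on arc algebras as soon as every correlator for the source is the restriction of a correlator for the target.

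Consider now one of the following two settings:
\begin{itemize}
\item the \emph{symmetric case}, where $P=k[x_1,\dots,x_n]$ and $y_i=x_i$;
\item the \emph{general case}, where $P=k[x_1,\dots,x_n,y_1,\dots,y_n]$.
\end{itemize}
Set $z_{ij}=x_iy_j$. The algebra $k[z_{ij}]\subset P$ is a Veronese or a Segre ring, and is quadratic. In the general case the next statement is contained in \cite{LS1}; see also \cite{DF,DFMM}. We give a short proof covering both cases.

\begin{proposition}\label{rankone}
For $B=k[z_{ij}]$, the map $B_\infty\to P_\infty$ is injective. In particular, $B_\infty$ is a domain.
\end{proposition}

\begin{proof}
Let $f$ be a correlator of degree $r$ for $B$. We start with the symmetric case. For each perfect matching $M$ of $\{1,\dots,2r\}$, let $L_M\subset\mathbb A^{2r}$ be the subspace where matched coordinates are equal. Multiplying matched factors and applying $f$ gives a linear map $f_M\colon P_1^{\otimes 2r}\to\mathcal O(L_M)$.

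The reduced union $L$ of the subspaces $L_M$ is Cohen--Macaulay \cite[Proposition~3.11]{EGL15}. So the $f_M$ glue to a map with values in $\mathcal O(L)$ provided that they glue at the points of codimension one of $L$. At such a point lying on more than one component, four coordinates are equal. There $L$ is locally the product of a smooth variety with three linearly independent lines, one for each matching of these four coordinates. Functions on the three branches glue if they agree on the common intersection. The $f_M$ do, because on this intersection they depend only on the product of the four corresponding linear forms.

Lift the glued map to $\mathcal O(\mathbb A^{2r})$ and average over $S_{2r}$. By Lemma~\ref{dual}, the result is a linear form on $P_\infty$ that restricts to the form on $B_\infty$ defined by $f$. This proves the injectivity.

In the general case, use the matchings between $r$ factors that are linear in $x$ and $r$ factors that are linear in $y$, and average over $S_r\times S_r$. Now $L$ is cut out by equating the elementary symmetric functions of the two groups of coordinates. It is a generically reduced complete intersection, hence reduced and Cohen--Macaulay. In codimension one at most two components meet, and they do so transversally. The same argument applies.
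\end{proof}

\section{Extension of correlators}\label{s:ext}

In this section we prove Theorem~\ref{B}. The condition on differentials is necessary, since $\Omega_Q$ and $\Omega_B$ are the parts of weight $1$ of the arc algebras. We assume from now on that it holds.

Write $U=Q_1\subset B_1$ and identify $Q_2$ with $B_2$. We have $B_3=B_1U^2\subset B_2U$, so $Q_3\to B_3$ is surjective. The identity
\begin{equation}\label{leibniz}
ab\,dx=b\,d(xa)-(xb)\,da\qquad(a,b\in U,\ x\in B_1)
\end{equation}
shows that $\Omega_{Q,3}\to\Omega_{B,3}$ is surjective. The latter map is injective by assumption, and hence so is the former, because $d$ is injective on $Q_3$. Thus
\begin{equation}\label{deg3}
Q_3=B_3,\qquad \Omega_{Q,3}=\Omega_{B,3}.
\end{equation}

Fix a decomposition $B_1=U\oplus T$ and a section $\sigma\colon B_2\to U\otimes U$ of the multiplication map with values in symmetric tensors. Let $\pi_{ij}$ be the endomorphism of $B_1^{\otimes r}$ that multiplies the $i$-th and $j$-th factors and then applies $\sigma$. We call a tensor \emph{pure} if it is a product of elements of $U$ and of $T$. Let $\Phi_e\subset B_1^{\otimes r}$ be the span of the pure tensors with at most $e$ factors in $T$.

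\begin{definition}
A \emph{partial correlator of level $e$} and degree $r$ is an $S_r$-equivariant linear map $f\colon\Phi_e\to E[t_1,\dots,t_r]$ such that $f=f\circ\pi_{ij}$ on $H_{ij}$ for all $i<j$.
\end{definition}

Level $0$ gives the correlators for $Q$, and level $r$ gives those for $B$. We will raise the level one step at a time. The hypothesis on differentials enters only through the next lemma, which describes a partial correlator to first order along a triple diagonal.

\begin{lemma}\label{three}
Let $f$ be an $E$-valued partial correlator of degree $3$ and level $e$, and let $\mathfrak p=(t_1-t_2,t_1-t_3)$. There is an $E$-valued correlator $G$ for $B$ such that $f\equiv G$ modulo $\mathfrak p^2$ on $\Phi_e$.
\end{lemma}

\begin{proof}
Let $\lambda$ be the linear map on $Q_\infty$ attached to $f|_{\Phi_0}$, and put $t=(t_1+t_2+t_3)/3$. By \eqref{deg3} we can define
\[
G(b_1\otimes b_2\otimes b_3)=\lambda\big((b_1b_2b_3)(t)\big)+\sum_{i=1}^3(t_i-t)\,\lambda\big((b_jb_l\,db_i)(t)\big),
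\]
where $\{i,j,l\}=\{1,2,3\}$. This map is equivariant. By the Leibniz rule, its restriction to $H_{12}$ depends only on $b_1b_2$ and $b_3$. So $G$ is a correlator for $B$.

On $\Phi_0$ the congruence is Taylor's formula. We proceed by induction on the number of factors in $T$ of a pure tensor $\xi$, and may assume that its first factor is in $T$. Then $\pi_{12}\xi$ and $\pi_{13}\xi$ involve fewer such factors. Hence $f(\xi)-G(\xi)$ vanishes modulo each of the ideals $\mathfrak p^2+(t_1-t_2)$ and $\mathfrak p^2+(t_1-t_3)$. Their intersection is $\mathfrak p^2$.
\end{proof}

\begin{proposition}\label{extend}
For $1\le e\le r$, every $k$-valued partial correlator $f$ of degree $r$ and level $e-1$ extends to level $e$.
\end{proposition}

\begin{proof}
Let $N=T^{\otimes e}\otimes U^{\otimes(r-e)}$. It suffices to find a linear map $h\colon N\to k[t_1,\dots,t_r]$ such that
\begin{align}
h&=f\circ\pi_{ij}\ \text{ on }H_{ij} &&\text{for $i<j$ with $i\le e$},\label{c1}\\
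h&=h\circ\pi_{jl}\ \text{ on }H_{jl} &&\text{for $e<j<l$}.\label{c2}
\end{align}
Indeed, these conditions are preserved by averaging over $S_e\times S_{r-e}$, and an equivariant solution determines the required extension. Set
\[
\Delta=\prod_{i\le e,\ i<j}(t_i-t_j),\qquad O=k[t_1,\dots,t_r]/(\Delta).
\]

We use Lemma~\ref{three} in the following way. Let $I$ be a set of three indices, of which $m\ge1$ are at most $e$, and let $\mathfrak p_I$ be the ideal of the corresponding triple diagonal. If we fix the factors outside $I$ of a pure tensor in $N$, then $f$ becomes a partial correlator of degree $3$ and level $m-1$ in the other three factors, with values in the polynomials in the remaining variables. Let $G_I$ be the correlator given by the lemma. For each $\xi\in N$ with these fixed factors, and all $i<j$ in $I$ with $i\le e$, we have
\begin{equation}\label{local}
f(\pi_{ij}\xi)\equiv G_I(\xi)\pmod{\mathfrak p_I^2+(t_i-t_j)}.
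\end{equation}

\emph{Step 1. The values prescribed by \eqref{c1} glue to a map $\bar h\colon N\to O$.}

The ring $O$ is reduced and Cohen--Macaulay, so it suffices to glue at its primes of height one. Those lying on more than one component are of two kinds.

The first kind is given by two disjoint pairs $\{i,j\}$ and $\{i',j'\}$. Exactly two components meet there. The two prescribed values agree on the intersection, since both restrict to $f(\pi_{ij}\pi_{i'j'}\xi)$.

The second kind is given by a triple $I$. In suitable coordinates $\mathfrak p_I=(u,v)$, and the local equation of $\Spec O$ is $uv$ or $uv(u-v)$. Any collection of functions on these branches that vanish to order two along $u=v=0$ is the restriction of an element of $\mathfrak p_I^2$. For instance, $u(u-v)$ restricts to $u^2$ on $v=0$ and to zero on the other branches. By \eqref{local} the prescribed values glue, and moreover
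\begin{equation}\label{glued}
\bar h(\xi)\equiv G_I(\xi)\pmod{\mathfrak p_I^2}
\end{equation}
at the generic point of the triple diagonal.

\emph{Step 2. For $e<j<l$ and $\xi\in N$, the element $\bar h(\xi-\pi_{jl}\xi)$ lies in $(t_j-t_l)O$.}

The ring $O/(t_j-t_l)$ defines a hypersurface in $H_{jl}$, so it has no embedded primes. It therefore suffices to check the vanishing at its generic points, and we may assume that $\xi$ is pure.

A component $H_{ii'}\cap H_{jl}$ with $\{i,i'\}$ disjoint from $\{j,l\}$ has multiplicity one. On it our element equals $f(\pi_{ii'}\xi)-f(\pi_{jl}\pi_{ii'}\xi)$, which is zero.

The other components are the triple diagonals with $I=\{i,j,l\}$ and $i\le e$. They have multiplicity two and are generically defined by $\mathfrak p_I^2+(t_j-t_l)$. By \eqref{glued}, our element equals $G_I(\xi-\pi_{jl}\xi)$ there. This vanishes on $H_{jl}$ because $G_I$ is a correlator.

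\emph{Step 3. Lifting.}

Regard $\Delta$ as a polynomial in $t_1,\dots,t_e$ with coefficients in $R=k[t_{e+1},\dots,t_r]$. Its leading coefficient for the lexicographic order is $1$. Division by $\Delta$ therefore gives an $R$-linear section $s\colon O\to k[t_1,\dots,t_r]$. Put $h=s\circ\bar h$. Then \eqref{c1} holds by Step~1, and \eqref{c2} holds by Step~2 because $t_j-t_l\in R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
By Proposition~\ref{extend}, every correlator for $Q$ extends to a correlator for $B$. The theorem follows from Lemma~\ref{dual}.
\end{proof}

\section{Differentials of the projections}\label{s:diff}

We return to the ring $B=k[z_{ij}]$ of Proposition~\ref{rankone}. Fix a partition of $\{1,\dots,n\}$ into $c$ blocks of size at least three; in the general case we take $c=1$. Let
\[
U'=\langle z_{ij}: i\ne j\rangle,\qquad D=\langle z_{ii}-z_{jj}: i\sim j\rangle,\qquad U=U'\oplus D .
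\]
The space $B_1$ is spanned by $U$ and by $c$ elements $z_{ll}$, with one index $l$ chosen freely in each block. We will use this freedom several times.

\begin{lemma}\label{square}
We have $U^2=B_2$.
\end{lemma}

\begin{proof}
If $l\notin\{i,j\}$, then $z_{ll}z_{ij}=z_{il}z_{lj}\in U^2$, also when $i=j$. Each of the above generators of $U$ involves two indices, so choosing the indices $l$ away from them gives $B_1U\subset U^2$. In the same way, $B_1z_{ii}\subset Uz_{ii}+U^2\subset U^2$.
\end{proof}

Let $K$ be the kernel of $U\otimes U\to B_2$, and let $Q$ be the quotient of $\Sym U$ by the ideal generated by the kernel of $\Sym^2U\to B_2$. Thus $Q$ is quadratic and $Q_2=B_2$. For the rest of the section all blocks have size at least five.

\begin{theorem}\label{omega}
The map $\Omega_{Q,3}\to\Omega_{B,3}$ is injective.
\end{theorem}

We will construct a left inverse by reading \eqref{leibniz} as a definition. For $x\in B_1$, let
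\[
\theta_x\colon U\otimes U\to\Omega_{Q,3},\qquad \theta_x(a\otimes b)=b\,d(xa)-(xb)\,da,
\]
where $xa$ and $xb$ are regarded as elements of $Q_2$. If $x\in U$, then $\theta_x(a\otimes b)=ab\,dx$. The first task is to show that $\theta_x(K)=0$ for all $x$.

Let $v_1,v_2$ be linear forms in the $x_i$ and $w_1,w_2$ linear forms in the $y_i$, involving at most four indices altogether. Suppose that the four products $u_{ab}=v_aw_b$ lie in $U$. We then call
\[
u_{11}\otimes u_{22}-u_{12}\otimes u_{21}\in K
\]
an \emph{exchange tensor}.

\begin{lemma}\label{exchange}
For every $x\in B_1$, the map $\theta_x$ vanishes on exchange tensors.
\end{lemma}

\begin{proof}
This is clear for $x\in U$. Since the blocks have at least five elements, we may assume that $x=z_{ll}$, where the index $l$ does not occur in $v_1,v_2,w_1,w_2$. The elements $p_a=v_ay_l$ and $q_b=x_lw_b$ lie in $U$, and $xu_{ab}=p_aq_b$. Using $u_{22}q_1=u_{21}q_2$, we find that the value of $\theta_x$ is
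\begin{multline*}
u_{22}\,d(p_1q_1)-p_2q_2\,du_{11}-u_{21}\,d(p_1q_2)+p_2q_1\,du_{12}\\
=p_1(u_{22}\,dq_1-u_{21}\,dq_2)+p_2(q_1\,du_{12}-q_2\,du_{11}).
\end{multline*}
Differentiating $q_1u_{12}=q_2u_{11}$ shows that the last bracket equals $u_{11}\,dq_2-u_{12}\,dq_1$. The total is therefore
\[
(p_1u_{22}-p_2u_{12})\,dq_1+(p_2u_{11}-p_1u_{21})\,dq_2=0 .
\]
Only quadratic relations were used, so the computation is valid in $\Omega_Q$.
\end{proof}

\begin{lemma}\label{span}
In the symmetric case, $K$ is spanned by exchange tensors.
\end{lemma}

\begin{proof}
Let $M$ be the quotient of $U\otimes U$ by the span of the exchange tensors. The group of sign changes of the variables acts on the surjection $M\to B_2$. Its characters are indexed by subsets of $\{1,\dots,n\}$, and only subsets with $4$, $2$ or $0$ elements occur. The corresponding eigenspaces of $B_2$ have dimensions $1$, $n$ and $\binom n2+n$. It suffices to show that those of $M$ are no larger.

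For a subset $\{i,j,l,m\}$, the six tensors of the form $z_{ij}\otimes z_{lm}$ are identified by exchanges.

For a subset $\{i,j\}$, the eigenspace is spanned by $z_{ij}\otimes D$, by $D\otimes z_{ij}$, and by the tensors $z_{il}\otimes z_{lj}$ and $z_{lj}\otimes z_{il}$ with $l\ne i,j$. The last two are equal in $M$, so these tensors span a subspace $M'$ of dimension at most $n-2$. If $l\sim m$ are distinct and lie outside $\{i,j\}$, then in $M$ we have
\[
z_{ij}\otimes(z_{ll}-z_{mm})=x_ix_j\otimes(x_l+x_m)(x_l-x_m)=x_i(x_l-x_m)\otimes(x_l+x_m)x_j\in M',
\]
and likewise with the two factors reversed.

Next choose $l\sim i$ outside $\{i,j\}$, and put $v=x_i+\sqrt{-1}\,x_l$. Then $vx_j\otimes v^2-v^2\otimes vx_j$ is an exchange tensor. Its component of character $\{i,j\}$ shows that
\[
z_{ij}\otimes(z_{ii}-z_{ll})\equiv(z_{ii}-z_{ll})\otimes z_{ij}\pmod{M'} .
\]
The same holds with the roles of $i$ and $j$ interchanged. The elements of $D$ that we have considered span $D$. Hence the eigenspace has dimension at most $(n-2)+2=n$.

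For the empty subset, the eigenspace is spanned by $D\otimes D$ and the $\binom n2$ tensors $z_{ij}\otimes z_{ij}$ with $i<j$. Consider the tensors
\begin{equation}\label{four}
(z_{ii}-z_{jj})\otimes(z_{ll}-z_{mm}),\qquad i\sim j,\quad l\sim m,\quad i,j,l,m\ \text{distinct}.
\end{equation}
After factoring the two differences of squares, an exchange moves each of them into $U'\otimes U'$. So it remains to see that they span a subspace of codimension at most $n$ in $D\otimes D$.

A bilinear form on $D$ that kills \eqref{four} pairs different blocks trivially. On a single block, represent it by a matrix $(\beta_{il})$. The difference $\beta_{il}-\beta_{jl}$ does not depend on $l\notin\{i,j\}$. As the block has at least four elements, these differences satisfy the cocycle condition, and so they have the form $a_i-a_j$. Thus $\beta_{il}=a_i+b_l$ for all $i\ne l$. The matrix $(a_i+b_l)$ induces the zero form on $D$, so our form is represented by a diagonal matrix. Such forms make up a space of dimension at most $n$.
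\end{proof}

\begin{lemma}\label{kill}
In both cases, $\theta_x(K)=0$ for every $x\in B_1$.
\end{lemma}

\begin{proof}
The symmetric case follows from Lemmas~\ref{exchange} and~\ref{span}. In the general case it suffices to treat $x=\tau:=\sum_i z_{ii}$. Here $U$ is the adjoint representation of $\mathrm{SL}_n$, and $\theta_\tau$ is equivariant. Writing $V_\mu$ for the irreducible representation of highest weight $\mu$, we have the standard decompositions
\begin{align*}
\textstyle\bigwedge^2U&=U\oplus V_{2\omega_1+\omega_{n-2}}\oplus V_{\omega_2+2\omega_{n-1}},\\
\Sym^2U&=k\oplus U\oplus V_{2\omega_1+2\omega_{n-1}}\oplus V_{\omega_2+\omega_{n-2}}.
\end{align*}
The first three summands of $\Sym^2U$ map isomorphically onto $B_2$. Hence $K=\bigwedge^2U\oplus V_{\omega_2+\omega_{n-2}}$.

The last two summands of $\bigwedge^2U$ are generated by $z_{12}\wedge z_{13}$ and its transpose $z_{21}\wedge z_{31}$. The first is an exchange tensor, and $\theta_\tau$ commutes with transposition. So $\theta_\tau$ kills both summands.

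Let $Z$ be the traceless part of the matrix $z=(z_{ij})$. The copy of $U$ in $\bigwedge^2U$ is spanned by the tensors $\sum_l(Z_{il}\otimes Z_{lj}-Z_{lj}\otimes Z_{il})$. Their images under $\theta_\tau$ are the differentials of the entries of $WZ-ZW$, where $W=\tau Z$ is regarded as a matrix over $Q_2$. From $z^2=\tau z$ we get the identity
\[
Z^2=\frac{n-2}{n}\,W+\frac{n-1}{n^2}\,\tau^2\,\mathrm{Id}
\]
over $Q_2=B_2$. Hence $W$ commutes with $Z$ over $Q$, and $\theta_\tau$ kills $\bigwedge^2U$.

Finally, the exchange tensor $z_{13}\otimes z_{24}-z_{14}\otimes z_{23}$ has nonzero symmetric part. So $\theta_\tau$ also kills the remaining irreducible summand of $K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{omega}]
By Lemmas~\ref{square} and~\ref{kill}, there is a linear map
\[
\psi\colon B_2\otimes B_1\to\Omega_{Q,3},\qquad \psi(ab\otimes x)=\theta_x(a\otimes b)\quad(a,b\in U).
\]
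It satisfies $\psi(q\otimes u)=q\,du$ for $u\in U$. We claim that
\begin{equation}\label{cyc}
\psi(b_2b_3\otimes b_1)+\psi(b_3b_1\otimes b_2)+\psi(b_1b_2\otimes b_3)=d\,\iota\,\psi(b_1b_2\otimes b_3)
\end{equation}
for all $b_1,b_2,b_3\in B_1$. Both sides are trilinear. We verify the identity for two types of triples, each taken in any order.

Suppose first that the triple consists of $x\in B_1$ and $a,b\in U$. The left side is
\[
\theta_x(a\otimes b)+(xb)\,da+(xa)\,db=d\big(b\cdot(xa)\big).
\]
It is symmetric in $a$ and $b$, so $b\cdot(xa)=a\cdot(xb)$ in $Q_3$. It follows that $\iota$ sends each of the three summands to $b\cdot(xa)$, which gives \eqref{cyc}.

Suppose next that the triple is $u_{11},u_{22},u_{33}$, where $u_{ab}=v_aw_b$ for linear forms $v_a$ in the $x_i$ and $w_b$ in the $y_i$, and where $u_{ab}\in U$ for $a\ne b$. Since $u_{22}u_{33}=u_{23}u_{32}$, we have
\[
\psi(u_{22}u_{33}\otimes u_{11})=u_{32}\,d(u_{21}u_{13})-u_{31}u_{12}\,du_{23}.
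\]
The other two summands are obtained by permuting the indices cyclically. Put $g=2u_{13}u_{32}u_{21}-u_{12}u_{23}u_{31}\in Q_3$. The three summands add up to $dg$, and $\iota$ sends each of them to $g$. This gives \eqref{cyc} again.

Modulo triples of the first type, $B_1^{\otimes3}$ is spanned by permutations of tensors $z_{ll}\otimes z_{mm}\otimes b$. Here $b$ is one of $z_{ij}$, $z_{ii}-z_{jj}$ and $z_{ii}$, and the indices $l,m$ can be chosen, within their blocks, to be distinct and different from those of $b$. These tensors are combinations of triples of the second type. The claim follows.

Since $B$ is quadratic, $\Omega_{B,3}$ is the quotient of $B_2\otimes B_1$ by the span of the elements
\[
\sum_s(b\,a_s'\otimes a_s+b\,a_s\otimes a_s'),\qquad b,a_s,a_s'\in B_1,\quad \sum_sa_sa_s'=0 .
\]
By \eqref{cyc}, the sum $\psi(ba'\otimes a)+\psi(ba\otimes a')$ is a linear function of $aa'\otimes b$. So $\psi$ kills these elements, and induces a left inverse of $\Omega_{Q,3}\to\Omega_{B,3}$.
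\end{proof}

\section{Reduced arc schemes}\label{s:ex}

We keep the notation of Section~\ref{s:diff}, with blocks of size at least three. Let $A\subset B$ be the subalgebra generated by $U$, and let $X=\Spec A$.

By Lemma~\ref{square} we have $A_r=B_r$ for all $r\ge2$, so $B/A=B_1/U$ has length $c$. The ring $B$ is normal of dimension at least two, with an isolated singularity. It follows that $B$ is the normalization of $A$ and that $X$ is smooth away from the origin. If $\mathfrak m$ is the ideal of the origin, then $H^1_{\mathfrak m}(A)\simeq B/A\ne0$, so $A$ has depth one there.

\begin{theorem}\label{main}
If all blocks have at least five elements, then $A$ is quadratic and $A_\infty$ is a domain.
\end{theorem}

\begin{proof}
By Theorems~\ref{B} and~\ref{omega}, the map $Q_\infty\to B_\infty$ is injective. In weight zero this says that $Q\to B$ is injective, so $Q=A$. We conclude by Proposition~\ref{rankone}.
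\end{proof}

The symmetric case of this theorem, together with the preceding discussion, is Theorem~\ref{A}.

\begin{proof}[Proof of Theorem~\ref{C}]
The varieties in the statement are those with $c=1$. It remains to show that $A_\infty$ is not reduced for $n=3,4$.

Let $u=\dim U$. The space $\Omega_{A,3}$ is the quotient of $B_2\otimes U$ by the differentials of the cubic forms in the kernel of $\Sym U\to A$. Therefore
\[
\dim\Omega_{A,3}\ \ge\ u\dim B_2-\binom{u+2}{3}+\dim B_3 .
\]

In the symmetric case the right side equals $68$ for $n=3$ and $234$ for $n=4$. The image of $\Omega_{A,3}$ in $\Omega_P$ consists of forms of degree $6$. These make up a space of dimension $n\binom{n+4}{5}$, which equals $63$ and $224$ respectively.

In the general case the right side equals $268$ and $1220$. The image consists of forms of bidegree $(3,3)$ whose contraction with $\sum x_i\partial_{x_i}-\sum y_i\partial_{y_i}$ is zero. This contraction maps the forms of bidegree $(3,3)$ onto $B_3$, so its kernel has dimension
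\[
2n\binom{n+1}{2}\binom{n+2}{3}-\binom{n+2}{3}^2,
\]
which equals $260$ and $1200$ respectively.

In all four cases $\Omega_A\to\Omega_P$ has a nonzero kernel. As the characteristic is zero, this kernel is torsion. Hence $A_\infty$ is not a domain. Since $X_\infty$ is irreducible by Kolchin's theorem, it is not reduced; this last step is the argument of \cite{Seb17}.
\end{proof}

We end with the application to vertex algebras. Let $k=\mathbb C$. For a vertex algebra $V$, let $R_V$ be Zhu's $C_2$-algebra and $\operatorname{gr}V$ the graded algebra of Li's filtration. There is a canonical surjection $(R_V)_\infty\to\operatorname{gr}V$, and $V$ is called \emph{classically free} if it is an isomorphism.

\begin{corollary}\label{voa}
For $n\ge5$, the simple affine vertex algebra $V=L_{-1}(\mathfrak{sl}_n)$ is classically free and $\operatorname{gr}V$ is a domain, while $R_V$ is not normal.
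\end{corollary}

\begin{proof}
By \cite[Theorem~1.1]{AM17}, for $n\ge4$ the algebra $R_V$ is the coordinate ring of the closure of the minimal sheet of $\mathfrak{sl}_n$, and the canonical surjection induces a homeomorphism of spectra. This coordinate ring is the algebra $A$ of the general case. So the kernel of $A_\infty\to\operatorname{gr}V$ consists of nilpotent elements, and it is zero by Theorem~\ref{main}.
\end{proof}

\end{document}
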